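# A short proof that graphs with no fat fan have bounded strong isometric path complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Foucaud proved that if a graph does not contain the fan $U_t$ as a $K$-fat minor, then each of its shortest paths can be covered by boundedly many shortest paths starting at any prescribed vertex. We give a one-page proof that uses only the triangle inequality. It improves their bound from $(12K+5)t-1$ to $(5K+1)(t-1)$. We also show that the order $Kt$ is optimal for $t\ge4$.

## 1. Introduction

Graphs are finite, connected and unweighted, and $d$ denotes distance. A *geodesic*, or isometric path, is a shortest path. For vertices $x,y$ of a path $Q$, in either order, $Q[x,y]$ is the subpath between them.

The *strong isometric path complexity* $\operatorname{sipco}(G)$, introduced in [2], is the least $k$ with the following property: for every vertex $r$ and every geodesic $P$, the vertices of $P$ can be covered by $k$ geodesics starting at $r$.

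A *$K$-fat model* of a graph $F$ in $G$ (see [1, 5]) consists of a connected subgraph of $G$ for each vertex of $F$, called its *branch set*, and a path of $G$ for each edge of $F$, called its *branch path*, such that:

- each branch path meets the branch sets of the two ends of its edge;
- every other pair of members of the model is at distance at least $K$ in $G$.

If such a model exists, $F$ is a *$K$-fat minor* of $G$. Requiring branch paths to meet branch sets only at their ends gives the same notion, by passing to subpaths. The *fan* $U_t$ is a path on $t$ vertices together with a vertex adjacent to all of them.

**Theorem 1.** *Let $K\ge1$ and $t\ge2$ be integers. If $G$ has no $K$-fat $U_t$ minor, then*
$$\operatorname{sipco}(G)\le(5K+1)(t-1).$$

A model of $U_2$ contains a model of $U_1$, so the bound for $t=2$ also covers $t=1$. Thus Theorem 1 gives the main theorem of [1] in full.

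### Previous work

Chakraborty, Chalopin, Foucaud and Vaxès [2] bounded the parameter for hyperbolic graphs, outerstring graphs and (theta, prism, pyramid)-free graphs. Chakraborty and Foucaud [1, Theorem 1] bounded it for graphs with no $K$-fat $U_t$ minor. Their bound is $(12K+5)t-1$ for $K\ge5$ and $t\ge2$. To my knowledge, theirs is the only previous proof and the best previous bound. Chakraborty and Vaxès [4] recently used the result to obtain additive quasi-isometries for graphs with no fat $K_{2,t}$ minor.

The proof in [1] uses Dilworth's theorem to find a large antichain on a geodesic $P$, and reroutes geodesics from $r$ to some of its members. It follows each of these paths from $P$ towards $r$, and cuts it where it comes close to another one. Eleven claims then verify that the pieces form a fat fan. The longest is a case analysis showing that the central branch set is far from the other branch sets.

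### What is new

The proof below is shorter for three reasons.

1. We follow each geodesic from $r$ towards $P$, and cut it where it first comes within distance $K$ of $P$. The central branch set is then far from $P$ by construction, and no rerouting is needed.
2. The estimates are expressed through one asymmetric distance, the *detour*. Its triangle inequality replaces the case analysis.
3. A greedy scan of $P$ replaces Dilworth's theorem.

The shape of the model, with its rim on $P$ and its spokes on geodesics from $r$, is taken from [1]. Inequality $(*)$ below is a variant of an inequality for antichains from [3]. The detour is twice a Gromov product [6]. No earlier result is used in the proof.

Section 2 is the entire proof. Section 3 contains two short complements.

## 2. Proof of Theorem 1

Fix a vertex $r$ and a geodesic $P$. For vertices $x,y$ of $G$, define the *detour*
$$\delta(x,y)=d(r,x)+d(x,y)-d(r,y).$$
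This is the extra cost of travelling from $r$ to $y$ via $x$, and it is a nonnegative integer. The definition and the triangle inequality for $d$ give three facts.

- **(a)** $\delta(x,y)+\delta(y,x)=2d(x,y)$. In particular, $\delta(x,y)\le 2d(x,y)$.
- **(b)** $\delta(x,z)\le\delta(x,y)+\delta(y,z)$, with equality if $y$ lies on an $x$–$z$ geodesic.
- **(c)** $\delta(x,y)=0$ if and only if $x$ lies on an $r$–$y$ geodesic. In that case, every $x$–$y$ geodesic extends to an $r$–$y$ geodesic.

### Covering $P$ greedily

Walk along $P$. Mark its first vertex, and thereafter mark a vertex $y$ whenever both $\delta(a,y)$ and $\delta(y,a)$ are positive, where $a$ is the most recent mark. Let $a_0,a_1,\dots$ be the marks in order.

Cut $P$ just before each mark. Each resulting subpath $P[a,b]$ has $\delta(a,b)=0$ or $\delta(b,a)=0$, so by (c) it lies on a geodesic starting at $r$. It therefore suffices to show that there are at most $L(t-1)$ marks, where $L=5K+1$.

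Consecutive marks have detour at least $1$ in both directions, and detours add along $P$ by (b). Hence, for all vertices $x,y$ of $P$,
$$P[x,y]\text{ contains at most }\delta(x,y)+1\text{ marks.}\tag{$*$}$$

### Building a fan

Suppose that there are more than $L(t-1)$ marks. For $0\le i\le t-1$, put $x_i=a_{Li}$ and choose a geodesic $Q_i$ from $r$ to $x_i$. Let $c_i$ be the first vertex of $Q_i$ at distance at most $K$ from $P$. Define the *hub* $H$ and the *spokes* $S_i$ by
$$H=\bigcup_i Q_i[r,c_i],\qquad S_i=Q_i[c_i,x_i].$$
Write $P$ as a concatenation of *rim pieces*, consecutive pieces sharing an end:
$$P=B_0R_0B_1R_1\cdots R_{t-2}B_{t-1},\qquad\text{where } R_i=P[a_{Li+2K},\,a_{Li+3K}].$$

The hub is connected. The spoke $S_i$ meets $H$ at $c_i$ and $B_i$ at $x_i$, and $R_i$ meets $B_i$ and $B_{i+1}$. We check that all other pairs are at distance at least $K$.

**Rim and rim.** Each rim piece has length at least $K$, and $P$ is a geodesic. So nonconsecutive pieces are at distance at least $K$.

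**Spoke and rim.** Let $z\in S_i$, and let $y$ lie in a rim piece other than $B_i$. Then $P[y,x_i]$ contains at least $2K+1$ marks. Also $\delta(z,x_i)=0$ by (c). So $(*)$, (b) and (a) give
$$2K\le\delta(y,x_i)\le\delta(y,z)\le2d(y,z).$$

**Spoke and spoke.** Suppose that $z\in S_i$ and $w\in S_j$, with $i\ne j$ and $d(z,w)\le K-1$. By (a) and symmetry, we may assume that $\delta(z,w)\le K-1$. Choose $y\in P$ with $d(y,c_i)\le K$. By (a)–(c),
$$
\begin{aligned}
\delta(y,x_i)&\le\delta(y,c_i)+\delta(c_i,x_i)\le 2K+0,\\
\delta(y,x_j)&\le\delta(y,c_i)+\delta(c_i,z)+\delta(z,w)+\delta(w,x_j)\le 2K+0+(K-1)+0.
\end{aligned}
$$
By $(*)$, the union $P[y,x_i]\cup P[y,x_j]$ contains at most $(2K+1)+3K=L$ marks. This is impossible, since the union contains $P[x_i,x_j]$, which has at least $L+1$ marks.

**Hub and rim.** We have $d(r,P)>K$, since otherwise all the spokes would contain $r$, and we have just shown that they are disjoint. So $c_i\ne r$ for every $i$. The vertices of $Q_i$ before $c_i$ are at distance more than $K$ from $P$, and $c_i$ is adjacent to one of them. Hence $d(H,P)\ge K$.

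Thus the branch sets $H,B_0,\dots,B_{t-1}$ and the branch paths $S_0,\dots,S_{t-1},R_0,\dots,R_{t-2}$ form a $K$-fat model of $U_t$. This contradiction proves the theorem. $\blacksquare$

## 3. Two complements

The first complement shows that, for $t\ge4$, Theorem 1 is optimal up to an absolute constant factor. The example is a subdivided fan. Similar graphs are used for lower bounds in [1, 4].

**Proposition 2.** *For all $K\ge1$ and $t\ge3$, there is a graph $G$ with no $K$-fat $U_t$ minor and with $\operatorname{sipco}(G)\ge K(t-3)+2$.*

*Proof.* Take a path $P$ on $N=K(t-3)+2$ vertices, and join a new vertex $r$ to each of them by internally disjoint paths of length $N$. Then $P$ is a geodesic whose vertices are all at distance $N$ from $r$. A geodesic starting at $r$ contains at most one of them, so $\operatorname{sipco}(G)\ge N$.

Suppose that $G$ has a $K$-fat model of $U_t$. The fan has $t-1$ vertices of degree at least $3$. Since branch paths are disjoint, at least three edges of $G$ leave the branch set of each such vertex. At most two edges leave a connected set whose vertices all have degree at most $2$. So each of these $t-1$ branch sets contains $r$ or an internal vertex of $P$.

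The internal vertices of $P$ split into $t-3$ blocks of $K$ consecutive vertices. Each block has diameter less than $K$, and so meets at most one branch set. At most one further branch set contains $r$. This gives $t-1\le t-2$, a contradiction. $\blacksquare$

The second complement is the form of the theorem used in [4], where it is quoted with the bound $(48K+5)t-1$. As in [1], it follows by splitting each spoke into three parts.

**Corollary 3.** *Let $K\ge1$ and $t\ge2$. If $G$ has no $K$-fat $K_{2,t}$ minor, then $\operatorname{sipco}(G)\le(15K+1)(t-1)$.*

*Proof.* Otherwise, Theorem 1 gives a $3K$-fat model of $U_t$. Let $A$ be its hub, and let $B$ be the union of the branch sets and branch paths of its rim. Then $A$ and $B$ are connected, $d(A,B)\ge3K$, and the $t$ spokes $S_i$ are pairwise at distance at least $3K$.

Follow $S_i$ from $A$ to $B$. Let $u_i$ be the last vertex within distance $K$ of $A$, and let $v_i$ be the first later vertex within distance $K$ of $B$. Then $S_i[u_i,v_i]$ is at distance exactly $K$ from both $A$ and $B$. Take these $t$ subpaths, together with $A$ and $B$, as branch sets. As branch paths, take geodesics of length $K$ from $u_i$ to $A$ and from $v_i$ to $B$.

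Members with index $i$ lie within distance $K$ of $S_i$, so members with different indices are at distance at least $3K-2K=K$. Likewise, $A$ and the branch paths ending in $A$ are at distance at least $3K-2K=K$ from $B$ and the branch paths ending in $B$. This is a $K$-fat model of $K_{2,t}$, a contradiction. $\blacksquare$
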